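\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Proof of chaos, crisis and shrimps in the nonlinear Walecka model,\\ with a smooth equation of state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iterating the effective-mass equation of the nonlinear Walecka model was recently found, numerically, to produce period doubling, chaos, crises and shrimp-shaped periodic domains. We prove that these phenomena occur and determine their thermodynamic meaning. For an explicit, unbounded set of couplings, the iteration passes through every superstable cycle of the logistic family and ends in a single transversal crisis. Just below the crisis, the fraction of densities at which the critical orbit has a positive Lyapunov exponent tends to one. The set contains the calibrated interaction GM3, whose crisis lies between $2.7$ and $3.4$ times the saturation density. In the plane of density and coupling we construct infinitely many shrimps, with their scaling and limiting shape. For a convex scalar potential the self-consistent state is unique, and the equation of state is analytic across all these bifurcations. This remains true in beta equilibrium, away from particle thresholds. Crises of the iteration are therefore not signatures of a rearrangement of the mean field.
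\end{abstract}

\maketitle

\section{Introduction}

In the Walecka model, nuclear binding results from the competition between an attractive scalar field and a repulsive vector field \cite{Walecka}. Boguta and Bodmer added cubic and quartic scalar self-interactions, which allow the incompressibility to be fitted \cite{BB}. Calibrations of this nonlinear model, such as those of Glendenning and Moszkowski \cite{GM}, are standard input for neutron-star calculations. At each density one has to solve a transcendental equation for the effective nucleon mass, and the simplest method is to iterate it.

Such iterations need not converge. Mart\'inez and Raya observed chaos in the gap equation of the Nambu--Jona-Lasinio model, and stressed that it signals a failure of the iteration and not new solutions \cite{MR}. Fractal structures in gap equations were explored in Ref.~\cite{Klahn}. Canc\`es, Kemlin and Levitt observed a period-doubling route in self-consistent field iterations and compared these iterations with energy minimization \cite{CKL}.

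The closest work is that of Barreiro and Livorati \cite{BL}. For the nonlinear Walecka model they computed cascades, Lyapunov exponents, boundary crises \cite{GOY} and shrimps \cite{Gallas}. They suggested that a crisis may mark the loss of a metastable state or the edge of a spinodal region. They also asked whether chaotic couplings are compatible with the empirical incompressibility, and whether the bifurcations leave features in beta-equilibrated matter. In all these studies the evidence for chaos is numerical, and we know of no proof for this model.

Here we give proofs and answer those questions. Theorem~\ref{t1} establishes the route to chaos and the crisis under explicit inequalities on the couplings. Corollary~\ref{c1} gives the scaling of the thresholds. Theorem~\ref{t2} shows that the bifurcations produce no singularity of the equation of state. Corollary~\ref{c2} applies both theorems to GM3, which has incompressibility $240$ MeV. Theorem~\ref{t3} constructs infinitely many shrimps. No simulation is used, and the decimal bounds in the proofs can be checked by hand.

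We rely on three general theorems of interval dynamics, stated in Sec.~\ref{s:map}. The main work lies in verifying their hypotheses for a transcendental map at finite coupling, without assuming a negative Schwarzian derivative. The metric used for this is that of Ulam and von Neumann \cite{UvN}. The limiting shrimp is Milnor's swallow configuration \cite{Milnor}, and we reach it by the known method of rescaling near a preperiodic parameter \cite{EE,McM}. Shrimps near homoclinic tangencies are treated in Ref.~\cite{GLT}.

Section~\ref{s:model} sets up the model. Section~\ref{s:analysis} contains the results and their proofs, and Sec.~\ref{s:disc} discusses their scope.

\section{Nonlinear Walecka Model}\label{s:model}

\subsection{Lagrangian density}

With nucleon mass $m$ and the usual sign convention \cite{GM},
\begin{align}
\mathcal L&=\bar\psi\,(i\gamma^\mu\partial_\mu-m+g_\sigma\sigma-g_\omega\gamma^\mu\omega_\mu)\psi
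+\tfrac12(\partial\sigma)^2-U-\tfrac14\omega_{\mu\nu}\omega^{\mu\nu}+\tfrac12m_\omega^2\omega_\mu\omega^\mu,\\
U&=\tfrac12m_\sigma^2\sigma^2+\tfrac13b_3m(g_\sigma\sigma)^3+\tfrac14b_4(g_\sigma\sigma)^4 .
\end{align}
We write $C=g_\sigma^2/m_\sigma^2$ and $C_\omega=g_\omega^2/m_\omega^2$.

\subsection{Equations of motion}

Consider cold, uniform, symmetric matter of density $\rho=2k_F^3/3\pi^2$. The effective mass is $M=m-g_\sigma\sigma$. After the vector field is eliminated, the mean-field energy density is
\begin{equation}
\varepsilon(\rho,M)=\frac{2}{\pi^2}\int_0^{k_F}q^2\sqrt{q^2+M^2}\,dq+U+\tfrac12C_\omega\rho^2 .
\end{equation}
The scalar field equation is $\partial_M\varepsilon=0$. On its solutions the pressure is $P=\rho\,\partial_\rho\varepsilon-\varepsilon$.

\subsection{Fixed-point formulation}

The iteration is $M_{n+1}=f(M_n)$, where
\begin{equation}
f(M)=m-\frac{2C}{\pi^2}\int_0^{k_F}\frac{q^2M\,dq}{\sqrt{q^2+M^2}}+Cb_3m(m-M)^2+Cb_4(m-M)^3 .
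\end{equation}
This is the map of Ref.~\cite{BL}, with $G=C/\pi^2$, $\alpha=-Cb_3$ and $\beta=Cb_4$. Differentiating $\varepsilon$ shows that
\begin{equation}\label{grad}
f(M)=M-C\,\partial_M\varepsilon .
\end{equation}
Thus the iteration is gradient descent with the fixed step $C$.

\section{Nonlinear Analysis of the Self-Consistent Map}\label{s:analysis}

\subsection{The iterative map}\label{s:map}

Introduce
\[
\mu=\frac Mm,\quad y=1-\mu,\quad \kappa=\frac{k_F}{m},\quad \gamma=\frac{Cm^2}{\pi^2},\quad A=Cm^2b_3,\quad B=Cm^2b_4 .
\]
Our control parameter is the scaled density $\nu=C\rho/m=\frac23\gamma\kappa^3$. For $y\le1$ the map becomes
\begin{equation}
F(y)=s(y)-Ay^2-By^3,\qquad s(y)=2\gamma\int_0^\kappa\frac{q^2\mu\,dq}{\sqrt{q^2+\mu^2}} .
\end{equation}
It is analytic for $y<1$, and $s(1)=0$.

\begin{lemma}\label{l1}
For $y<1$ we have $s'<0$, $s''<0$, and
\begin{gather}
\frac{\nu}{\sqrt{1+0.6\kappa^2/\mu^2}}\le s\le\nu,\qquad
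|s'|\le\min\Big\{\frac{0.6\,\nu\kappa^2}{\mu^3},\gamma\kappa^2\Big\},\qquad
|s''|\le\frac{1.8\,\nu\kappa^2}{\mu^4},\label{est}\\
\frac s\mu-|s'|\le0.385\,\gamma\kappa^2 .\label{gap}
\end{gather}
Moreover $\partial_\nu s=\chi(y):=\mu/\sqrt{\mu^2+\kappa^2}$, which lies in $(0,1)$ and decreases with $y$.
\end{lemma}

\begin{proof}
With $E=\sqrt{q^2+\mu^2}$, one has $s'=-2\gamma\int_0^\kappa q^4E^{-3}dq$ and $s''=-6\gamma\mu\int_0^\kappa q^4E^{-5}dq$. The upper bounds in (\ref{est}) follow from $E\ge\mu$ and $E\ge q$. The lower bound is Jensen's inequality, since $q^2$ has mean $0.6\kappa^2$ for the weight $q^2dq$. The left side of (\ref{gap}) equals $2\gamma\int_0^\kappa q\,(q\mu^2/E^3)\,dq$, and $q\mu^2/E^3\le2/3^{3/2}<0.385$. The last claim follows by differentiating the upper limit of integration.
\end{proof}

We use the following published results.

\smallskip\noindent
\textbf{(K)} \cite[Theorem III.1.1]{CE}. In a $C^1$ family of $C^1$ unimodal maps, every shift-maximal itinerary lying between the kneading sequences at two parameters occurs as the kneading sequence at an intermediate parameter.

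\smallskip\noindent
\textbf{(J)} \cite{GS}, extending Refs.~\cite{Jak,TTY}. Let $F_t$, $|t|\le\delta$, be a $C^3$ family of self-maps of a compact interval. Suppose $F_0$ has only nondegenerate interior critical points and no attracting or neutral cycle. Suppose also that, for each critical point $c$ with value $v=F_0(c)$,
\begin{equation}\label{NV}
\sum_{j\ge0}\frac1{|(F_0^j)'(v)|}<\infty,\qquad
\sum_{j\ge0}\frac{\partial_tF_t(F_0^j(c))|_{t=0}}{(F_0^j)'(v)}\ne0 .
\end{equation}
Then $t=0$ is a Lebesgue density point of the parameters for which every critical value $v$ satisfies $\liminf_n n^{-1}\ln|(F_t^n)'(v)|>0$.

\smallskip\noindent
\textbf{(M)} \cite{Mane}, \cite[Chap.~III]{dMvS}. For a $C^2$ interval map, a compact invariant set containing no critical point, and whose cycles are all hyperbolic repelling, is uniformly expanding and has Lebesgue measure zero.

\subsection{Fixed points, bifurcations and the crisis}

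We say that the couplings satisfy (H) if, for some $\ell\in(0,1]$,
\begin{equation}\tag{H}
\begin{gathered}
20\ell\le\gamma\le30/\ell^2,\qquad |B|\ell\le0.3A,\qquad \ell(A-B\ell)\ge2.1,\\
\text{and either }\ell=1\text{ or }\ell(A+B\ell)\ge2 .
\end{gathered}
\end{equation}
The choice $\ell=0.3$ covers all $A\ge10$, $|B|\le A$ and $6\le\gamma\le333$. The value of $G$ in Ref.~\cite{BL} corresponds to $\gamma\approx26.5$. The choice $\ell=1$ will cover GM3.

\begin{theorem}\label{t1}
Assume (H). There is $\nu_1<1.06\,\ell$ such that, for $0<\nu\le\nu_1$, the map $F$ is strictly concave on $[-\ell,\ell]$. There it has a maximum $v=F(c)$, two fixed points $p<c<0<y_*$, and a point $r\in(0,\ell)$ with $F(r)=p$. Put $I=[p,r]$. There are thresholds $0<\nu_f<\nu_c<\nu_1$ with the following properties.
\begin{itemize}
\item[(a)] The multiplier $\lambda=F'(y_*)<0$ decreases strictly with $\nu$ and equals $-1$ at $\nu_f$.
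\item[(b)] $F(I)\subset I$ exactly when $\nu\le\nu_c$. At $\nu_c$ the point $F(v)$ crosses $p$ with nonzero speed.
\item[(c)] Every superstable cycle of period at least two of the logistic family occurs, with the same itinerary, for some $\nu<\nu_c$. The first occurrences follow the order of Metropolis, Stein and Stein \cite{MSS}. In particular the periods $2,4,8,\dots$ all occur.
\item[(d)] The fraction of $\nu\in[\nu_c-\delta,\nu_c]$ for which $\liminf_n n^{-1}\ln|(F^n)'(v)|>0$ tends to one as $\delta\to0$.
\item[(e)] For $\nu_c<\nu\le\nu_1$, almost every orbit leaves $I$. The remaining points form an expanding Cantor set, on which $F$ is conjugate to the full shift on two symbols.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the shape of the map.}
Condition (H) gives $A\ge A\ell\ge2.1/1.3>1.6$. Write $\nu=1.06\,\ell\xi^3$ with $0<\xi\le1$. Then
\[
\kappa^2\le0.185\,\xi^2,\qquad \gamma\kappa^2\le4.24\,\xi^2 ,
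\]
and Lemma~\ref{l1} yields
\begin{equation}\label{left}
s>\ell\xi^3,\qquad |s'|\le0.118\,\ell\xi^2,\qquad |s''|\le0.23A\qquad\text{for }y\le0 .
\end{equation}

On $[-\ell,\ell]$ we have $-F''>2A-6|B|\ell\ge0.2A$. Also $F'(0)<0$, while
\[
F'(-0.07\ell)\ge-0.118\ell+1.1A(0.07\ell)>0 .
\]
Hence $-0.07\ell<c<0$. Since $F(-\ell)\le1.06\ell-2.1\ell<-\ell$ and $F(0)>0$, there is one fixed point $p\in(-\ell,0)$. Concavity gives $F'(p)>1$, so $p<c$.

The critical value satisfies $s(0)\le v\le\nu$ and $dv/d\nu=\chi(c)>0$. At $\xi=1$ it exceeds $\ell$. Define $\nu_1$ by $v=\ell$. For $\nu\le\nu_1$ we have
\[
F(\ell)\le-\ell .
\]
If $\ell=1$, this holds because $s(1)=0$ and $A+B\ge0.7A>1$. Otherwise it follows from $s(\ell)\le v\le\ell$ and the last condition in (H). The points $y_*$ and $r$ therefore exist in $(0,\ell)$.

For later use, write $y=c+t$ and
\begin{equation}
u(t):=v-F(c+t)=u_1(t)+at^2+Bt^3,\qquad a=A+3Bc ,
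\end{equation}
where $u_1(t)=s(c)+s'(c)t-s(c+t)$. The function $u_1$ is convex and $u_1(0)=u_1'(0)=0$. Hence $0\le u_1\le tu_1'$.

\smallskip
\emph{Step 2: there is exactly one crisis.}
Let $\Psi(\nu)=F(v)-p$. It is positive for small $\nu$, since $F(v)\to0$ while $p$ stays away from $0$. It is negative at $\nu_1$. We show that $\Psi'<0$ at every zero.

At a zero, put $d_-=c-p$, $d_+=v-c$ and $H=d_-+d_+$. Then $u(-d_-)=u(d_+)=H$. By (\ref{left}),
\[
H\le d_-^2\,[\,0.115A+A+B(2c+p)\,]\le1.46A\,d_-^2 .
\]
Evaluating $tu'-u$ at $t=-d_-$ gives
\[
d_-F'(p)-H\ge d_-^2\,[\,A+B(c+2p)\,]\ge0.379A\,d_-^2>H/4 .
\]
Thus $F'(p)-1>\frac54d_+/d_-$. Concavity gives $|F'(v)|-1\ge d_-/d_+$. Finally, $\chi(v)<\chi(c)$ and $\chi(c)\ge1.185^{-1/2}>0.9$. Therefore
\begin{equation}\label{psi}
\Psi'=\chi(v)-|F'(v)|\,\chi(c)+\frac{\chi(p)}{F'(p)-1}<(-0.9+0.8)\frac{d_-}{d_+}<0 .
\end{equation}
So $\Psi$ has a single zero $\nu_c$. The conditions $F(I)\subset I$, $v\le r$ and $\Psi\ge0$ are equivalent, which proves (b).

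\smallskip
\emph{Step 3: for $\nu_c\le\nu\le\nu_1$, every cycle in $I$ is repelling.}
Let $H=r-p$. We first bound $H$ from below. By (\ref{left}), the equation $F(p)=p$ implies
\[
1.3X^2\ge X+1.6\xi^3,\qquad X:=A|p| .
\]
Since $1.5\xi+1.6\xi^3\ge3\xi^2>1.3(1.5\xi)^2$, this forces $X>1.5\xi$. The equation $F(r)=p$ gives $1.3(Ar)^2\ge X$, so $Ar\ge1.07\sqrt\xi$. Consequently
\begin{equation}\label{AH}
AH\ge2.57\,\xi^2 .
\end{equation}

Let square brackets denote divided differences. Because $F(p)=F(r)=p$,
\[
F(y)-p=(y-p)(r-y)\,Q(y),\qquad Q=A+B(p+y+r)+\frac{s[p,y]-s[y,r]}{H}>0 .
\]
We claim that
\begin{equation}\label{key}
\frac{F'(y)^2}{v-F(y)}>Q(y)\qquad(p<y<r,\ y\ne c).
\end{equation}

The left side is $u'^2/u$, which is at least $2u'/t-u/t^2$ by completing the square. Using $u_1\le tu_1'$, we obtain
\begin{equation}\label{lhs}
u'^2/u\ge3a+5Bt+u_1'/t .
\end{equation}

For the right side, note that $s[p,y]<0$. If $t>0$, concavity of $s$ and (\ref{gap}) give
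\[
|s[y,r]|\le|s[y,1]|=s(y)/\mu\le u_1'(t)+|s'(c)|+0.385\gamma\kappa^2 ,
\]
and $u_1'/H\le u_1'/t$. If $t<0$, then $|s[y,r]|\le|s[c,1]|\le|s'(c)|+0.385\gamma\kappa^2$, and $u_1'/t\ge0$. Since $|s'(c)|+0.385\gamma\kappa^2\le1.76\,\xi^2$, in both cases
\[
Q\le A+B(p+y+r)+u_1'/t+1.76\,\xi^2/H .
\]
Subtract this from (\ref{lhs}), and use $|4y+4c-p-r|\le4.28\ell$ together with (\ref{AH}):
\[
\frac{u'^2}{u}-Q\ge2A+B(4y+4c-p-r)-\frac{1.76\,\xi^2}{H}
\ge0.716A-\frac{1.76\,\xi^2}{H}\ge\frac{0.08\,\xi^2}{H}>0 .
\]
This proves (\ref{key}).

A cycle in $I$ other than $p$ lies in $(p,r)$ and avoids $c$. Since $r\le v$, at each of its points
\[
F'(y)^2\,\frac{(y-p)(r-y)}{(F(y)-p)(r-F(y))}=\frac{F'(y)^2}{(r-F(y))\,Q(y)}>1 .
\]
The product of the left sides over the cycle telescopes to the squared multiplier. So the cycle is repelling, as is $p$.

\smallskip
\emph{Step 4: conclusions.}
For (a), we have $dy_*/d\nu=\chi(y_*)/(1-\lambda)>0$, and hence
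\[
d\lambda/d\nu=F''(y_*)\,dy_*/d\nu+\chi'(y_*)<0 .
\]
Also $\lambda\to0$ as $\nu\to0$, and $\lambda<-1$ at $\nu_c$ by Step 3.

For (c), when $\nu$ is small we have $F(v)\ge s(v)-1.3Av^2>0$. Then $F$ maps $[c,v]$ into $(0,v]$, and the kneading sequence is $RRR\cdots$. At $\nu_c$ it is $RLLL\cdots$. All the itineraries in question lie between these two, so (K) applies. Applying (K) up to the first occurrence of a given itinerary shows that every smaller one has occurred earlier.

For (d), we need a family of self-maps on both sides of $\nu_c$. By Koenigs' theorem there is a smooth coordinate, depending smoothly on $\nu$, in which $p=0$ and $F$ is linear near $0$. Fix $r'$ slightly larger than $r(\nu_c)$, and extend $F$ from $[0,r']$ to an odd map. For $\nu$ near $\nu_c$ this is a smooth family of self-maps of $[-r',r']$. At $\nu_c$ its cycles are those of $F|_I$ and their mirror images, so they are all repelling. Both critical orbits land on the repelling point $0$, which gives the first condition in (\ref{NV}). Summing a geometric series shows that the second sum is a nonzero multiple of $\Psi'(\nu_c)$, which is nonzero by (\ref{psi}). Now (J) applies. For $\nu\le\nu_c$ the critical orbit of $F$ stays in $I$ and is unaffected by the extension, so (d) follows.

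For (e), the set $I\cap F^{-1}(I)$ consists of two disjoint intervals, each mapped diffeomorphically onto $I$. By Step 3 and (M), the set of points that never leave $I$ is expanding and has measure zero. Expansion makes the coding by the two intervals a conjugacy.
\end{proof}

\begin{corollary}\label{c1}
Fix $\gamma>0$ and let $A\to\infty$ with $|B|\le A$. The first loss of stability and the crisis occur at
\begin{equation}\label{scal}
k_F=m\Big(\frac{3\tau}{2\gamma A}\Big)^{1/3}\big[1+O(A^{-2/3})\big],
\end{equation}
with $\tau=3/4$ and $\tau=2$, respectively. Their ratio tends to $(8/3)^{1/3}$.
\end{corollary}

\begin{proof}
For large $A$, condition (H) holds with $\ell=4/A$. Put $z=Ay$ and $\tau=A\nu$. Then $\kappa^2=O(A^{-2/3})$, and Lemma~\ref{l1} gives $AF(z/A)=\tau-z^2+O(A^{-2/3})$ in $C^2([-4,4])$. For the map $\tau-z^2$, the equations $\lambda=-1$ and $\Psi=0$ have the simple roots $\tau=3/4$ and $\tau=2$. These roots move by $O(A^{-2/3})$, and they are the only ones by Theorem~\ref{t1}.
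\end{proof}

The comparison with Ref.~\cite{BL} needs care. That paper quotes $\alpha=\beta>0$, which literally means $A=-B<0$. In that case $F'\ge s'\ge-Gk_F^2$ on $[0,2/3]$. We read the quoted momenta in MeV, since in fm$^{-1}$ they would give $s\gg1$. For $k_F\le119$ MeV the multiplier then exceeds $-0.43$, and the reported fixed point near $927$ MeV could not period-double. We therefore take $A>0$, the sign of the fits in Ref.~\cite{GM}, and compare only ratios.

Ref.~\cite{BL} finds the crisis at $k_F=70$ for coupling $0.5$. If $A$ is proportional to that coupling, the leading term of (\ref{scal}) predicts $119.7$ and $225.3$ for the couplings $0.1$ and $0.015$. The return diagrams reported for those couplings extend to $119$ and $226$.

\subsection{The crisis and the equation of state}

Let $W(y)=y+Ay^2+By^3$, so that the field equation reads $s=W$. We call the potential \emph{convex} if $W'>0$ on $[0,1]$, that is, if $d^2U/dM^2>0$ for $0\le M\le m$. This holds whenever $A\ge0$ and $B\ge-2A/3$.

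For beta equilibrium we consider neutral matter made of neutrons, protons, electrons and muons. The nucleons have a common mass, and the isovector meson contributes $C_\rho(\rho_p-\rho_n)^2/8$ to the energy, with $C_\rho\ge0$.

\begin{theorem}\label{t2}
\begin{itemize}
\item[(a)] For any couplings, a solution $M>0$ with multiplier $\lambda\ne1$ belongs to a branch on which $M$, $\varepsilon$ and $P$ are analytic in $\rho$. It is a strict local minimum of $\varepsilon$ in $M$ when $\lambda<1$. With $E_F=\sqrt{k_F^2+M^2}$,
\begin{equation}\label{K}
\frac{dP}{d\rho}=\frac{k_F^2}{3E_F}+\rho\Big[C_\omega-\frac{C}{1-\lambda}\,\frac{M^2}{E_F^2}\Big].
\end{equation}
No point of a cycle of period two or more solves the field equation.
\item[(b)] If the potential is convex, there is exactly one solution with $0<M\le m$ at each density. It minimizes $\varepsilon$ on that range and is analytic for all $\rho>0$.
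\item[(c)] If the potential is convex, the beta-equilibrium state with $0<M\le m$ is also unique at each baryon density. It is analytic in $\rho$ wherever protons are present, except at the muon threshold.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By (\ref{grad}), the solutions are exactly the fixed points of $f$, and $\partial_M^2\varepsilon=(1-\lambda)/C$. The analytic implicit function theorem gives the branch. Along it,
\[
\frac{dP}{d\rho}=\rho\Big[\partial_\rho^2\varepsilon-\frac{(\partial_\rho\partial_M\varepsilon)^2}{\partial_M^2\varepsilon}\Big],\qquad
\partial_\rho^2\varepsilon=C_\omega+\frac{k_F^2}{3\rho E_F},\qquad \partial_\rho\partial_M\varepsilon=\frac M{E_F},
\]
which is (\ref{K}).

(b) The function $s-W$ is strictly decreasing on $[0,1]$, positive at $0$ and negative at $1$. Also $\lambda=1+s'-W'<1$ at its zero, so (a) applies at every density.

(c) Fix $\rho=\rho_n+\rho_p$, and write $\rho_i=k_i^3/3\pi^2$ and $E=\sqrt{q^2+M^2}$. The equilibrium conditions are the first-order conditions for minimizing
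\[
\varepsilon(\rho_p,M)=\sum_{i=n,p}\frac1{\pi^2}\int_0^{k_i}q^2E\,dq+U+\tfrac12C_\omega\rho^2+\tfrac18C_\rho(\rho_p-\rho_n)^2+\varepsilon_L(\rho_p).
\]
Here $\varepsilon_L$ is the ground-state energy of free leptons of total density $\rho_p$. It is convex, and analytic except at the muon threshold.

Let $k_<\le k_>$ be the two nucleon Fermi momenta, with Fermi energies $E_<$ and $E_>$. For $0<\rho_p<\rho$,
\[
\partial_{\rho_p}^2\varepsilon>\frac{\pi^2}{k_<E_<},\qquad
\partial_M^2\varepsilon>\frac1{\pi^2}\int_0^{k_>}\frac{q^4}{E^3}\,dq,\qquad
|\partial_{\rho_p}\partial_M\varepsilon|=\frac M{E_<}-\frac M{E_>}=\int_{k_<}^{k_>}\frac{Mq}{E^3}\,dq .
\]
Observe that $M^2/(q^2E^3)\le-\frac{d}{dq}(qE)^{-1}$. The Cauchy--Schwarz inequality then gives
\[
(\partial_{\rho_p}\partial_M\varepsilon)^2\le\int_{k_<}^{k_>}\frac{q^4}{E^3}\,dq\int_{k_<}^{k_>}\frac{M^2\,dq}{q^2E^3}
\le\frac1{k_<E_<}\int_0^{k_>}\frac{q^4}{E^3}\,dq<\partial_M^2\varepsilon\;\partial_{\rho_p}^2\varepsilon .
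\]
So the Hessian is positive definite.

The signs of the first derivatives exclude a minimum at $M=0$, $M=m$ or $\rho_p=\rho$. On the remaining edge $\rho_p=0$, the energy is strictly convex in $M$. The minimizer is therefore unique, and by convexity it is the only equilibrium. The implicit function theorem gives analyticity.
\end{proof}

Equation (\ref{K}) is the familiar mean-field incompressibility \cite{Matsui}, written in terms of the multiplier. Convexity of the energy is the standard stability test for multicomponent matter \cite{MS,Oertel}. Part (c) shows that, at fixed baryon density, it holds for every convex scalar potential.

By (\ref{K}), a more negative multiplier \emph{reduces} the scalar softening of matter. The chaos can also be removed without changing the solution. For a convex potential, take $0<\theta\le(\gamma\kappa^2+\max_{[0,1]}W')^{-1}$. The damped map $y+\theta[F(y)-y]$ is then a nondecreasing self-map of $[0,1]$ with a single fixed point, so all its orbits converge.

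We now turn to the calibrated set GM3 \cite{GM}. It has $C=9.927$ fm$^2$, $C_\omega=4.820$ fm$^2$, $b_3=0.008659$, $b_4=-0.002421$ and saturation density $\rho_0=0.153$ fm$^{-3}$. We take $m=939$ MeV.

\begin{corollary}\label{c2}
Theorems~\ref{t1} and \ref{t2} apply to GM3. In symmetric matter the iteration loses stability at a density $\rho_f$ and has its crisis at $\rho_c$, where
\[
\rho_0<\rho_f<1.6\rho_0,\qquad 2.7\rho_0<\rho_c<3.4\rho_0 .
\]
The equation of state is analytic for all $\rho>0$, and $dP/d\rho>0$ for $\rho\ge\rho_f$.
\end{corollary}

\begin{proof}
The couplings satisfy
\[
22.7<\gamma<22.8,\qquad 1.94<A<1.95,\qquad 0.543<-B<0.545,\qquad 0.319<\nu\rho_0/\rho<0.32 .
\]
So (H) holds with $\ell=1$, and the potential is convex. We apply Lemma~\ref{l1} at three densities.

At $\nu=0.32$ we have $W(0.23)>\nu$. Hence $y_*<0.23$ and $|\lambda|<0.897+0.033<1$.

At $\nu=0.5$ we have $s(0.3)>0.47>W(0.3)$. Hence $y_*>0.3$ and $|\lambda|>0.6A+0.27B>1$.

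At $\nu=0.87$ we have $0.6\kappa^2<0.09$ and $v\le0.87$, so $F(v)\ge F(0.87)>0.345-1.119>-0.78$. Also $F(-0.8)>-0.7$, so $p<-0.8$. Thus $\Psi>0$ and $0.87<\nu_c<1.06$. These three evaluations give the stated intervals.

Since $F$ is concave on $[0,1]$ at every density, the argument for Theorem~\ref{t1}(a) gives $\lambda\le-1$ for all $\rho\ge\rho_f$. There $\kappa^2>0.076$, so $M^2/E_F^2<0.93$. The bracket in (\ref{K}) then exceeds $C_\omega-0.465\,C>0$.
\end{proof}

\subsection{Shrimp-shaped domains}

The prototype of a shrimp is the parameter plane of the family $x\mapsto(x^2+\theta_+)^2+\theta_-$ \cite{Milnor}. We find infinitely many copies of it on the diagonal $B=A$, with $\gamma$ fixed and $\zeta=(\nu,A)$ as parameters. On this plane the potential is convex.

\begin{theorem}\label{t3}
Let $B=A$ and $\gamma\ge20$. There are a point $\zeta_\infty\in[0.3,0.4]\times[8,10]$ and a number $\Lambda_0>45$ with the following property. For every large $n$ there is a parameter $\zeta_n$, at distance of order $\Lambda_0^{-n}$ from $\zeta_\infty$, at which both critical points of $F$ lie on one cycle of period $4n+2$.

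Given any bounded square in the $(\theta_+,\theta_-)$ plane, for large $n$ it parametrizes a patch near $\zeta_n$ of size $\Lambda_0^{-2n}$. On this patch, in an affine coordinate $x$ centered at a critical point,
\begin{equation}\label{sw}
F^{4n+2}(x)=(x^2+\theta_+)^2+\theta_-+O(n\Lambda_0^{-n}).
\end{equation}
The estimate is uniform on bounded sets and holds also for derivatives. As $\gamma\to\infty$, $\zeta_\infty\to(1/3,9)$ and $\Lambda_0\to81$.
\end{theorem}

In particular, every hyperbolic attracting cycle of the prototype reappears in all but finitely many of these shrimps.

\begin{proof}
\emph{Step 1: a parameter at which the critical values form a two-cycle.}
Write $F=s-Aw$ with $w(y)=y^2+y^3$. On the rectangle, $\kappa^2<0.097$. Lemma~\ref{l1} then gives
\[
0\le\nu-s\le0.01164/\mu^2,\qquad |s'|\le0.0233/\mu^3,\qquad |s''|\le0.07/\mu^4 .
\]
So $F$ is strictly concave for $y\ge-1/3$ and strictly convex for $y\le-0.4$. Critical points solve $y(2+3y)=s'/A<0$. There are exactly two: a maximum $c_+\in(-0.002,0)$ and a minimum $c_-\in(-\frac23,-\frac23+0.002)$. Since $w(0)=0$ and $w(-2/3)=4/27$, their values obey
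\[
0\le\nu-v_+\le0.012,\qquad 0\le\nu-\tfrac4{27}A-v_-\le0.012 .
\]
Consequently
\begin{align*}
\Psi_1&:=F(v_+)-v_-=A\big[\tfrac4{27}-w(v_+)\big]+e_1, & |e_1|&\le0.033,\\
\Psi_2&:=F(v_-)-v_+=-Aw(v_-)+e_2, & |e_2|&\le0.012 .
\end{align*}
On the side $\nu=0.3$ we have $w(v_+)\le0.117$, and on $\nu=0.4$ we have $w(v_+)>0.2$. On the side $A=8$ we have $w(v_-)>0.06$, and on $A=10$ we have $w(v_-)<-0.09$. Thus $\Psi_1$ has opposite signs on one pair of sides, and $\Psi_2$ on the other. The Poincar\'e--Miranda theorem gives a common zero $\zeta_\infty$.

\smallskip
\emph{Step 2: transversality.}
At $\zeta_\infty$ we have $|w(v_+)-4/27|<0.0042$ and $|w(v_-)|\le0.0015$. Since $v_-<-0.78$, it follows that $|v_-+1|<0.003$. Together with $0.288\le v_+\le0.4$, this gives
\[
6.5<-F'(v_+)<13,\qquad 7<-F'(v_-)<11 .
\]
Hence $\Lambda_0:=F'(v_+)F'(v_-)>45$. Using $0.88<\chi<1$ for $y\le0.4$, we find
\begin{align*}
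\partial_\nu\Psi_1&=\chi(v_+)-\chi(c_-)+F'(v_+)\chi(c_+)<-5,\\
|\partial_A\Psi_1|&=|w(c_-)-w(v_+)-F'(v_+)w(c_+)|<0.005,\\
|\partial_\nu\Psi_2|&=|\chi(v_-)-\chi(c_+)+F'(v_-)\chi(c_-)|<12,\\
\partial_A\Psi_2&=w(c_+)-w(v_-)-F'(v_-)w(c_-)>1 .
\end{align*}
The Jacobian of $(\Psi_1,\Psi_2)$ is therefore nonzero.

The repelling two-cycle continues analytically to points $q_\pm(\zeta)$, with multiplier $\Lambda(\zeta)$. To first order, $\Psi_1$ and $\Psi_2$ are linear combinations of $v_+-q_+$ and $v_--q_-$. So these two differences are local coordinates on the parameter plane.

\smallskip
\emph{Step 3: orbits leading from the two-cycle to the critical points.}
At $\zeta_\infty$, let $\phi_+$ and $\phi_-$ be the inverse branches of $F$ that map $[v_-,v_+]$ onto $[c_+,v_+]$ and $[v_-,c_-]$. The map $\phi_+\circ\phi_-$ is increasing. Any fixed point $q$ of it belongs to a two-cycle $\{q,q'\}$ with $q\in(c_+,v_+]$ and $q'\in[v_-,c_-)$. Concavity and convexity give
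\[
|F'(q)|\ge\frac{v_+-q'}{q-c_+}>1,\qquad |F'(q')|\ge\frac{q-v_-}{c_--q'}>1 .
\]
All fixed points of $\phi_+\circ\phi_-$ are thus attracting, so $v_+$ is the only one and it attracts every orbit. In the same way $v_-$ attracts every orbit of $\phi_-\circ\phi_+$. Hence $c_\mp$ has preimages under even iterates that converge to $v_\pm$, along orbits meeting no other critical point.

Let $K_\pm$ be the Koenigs maps, analytic in $z$ and $\zeta$, defined by
\[
K_\pm(0)=q_\pm,\qquad K_\pm'(0)=1,\qquad F^2(K_\pm(z))=K_\pm(\Lambda z).
\]
Extend them by this equation along the orbits just found. We obtain analytic functions $z_\pm(\zeta)\ne0$ with $K_\pm(z_\pm)=c_\mp$ and $K_\pm'(z_\pm)\ne0$.

\smallskip
\emph{Step 4: rescaling.}
Expand
\[
K_\pm^{-1}\big(F(c_\pm+t)\big)=Y_\pm+a_\pm t^2+O(t^3),\qquad a_\pm\ne0 .
\]
By Step 2, $Y=(Y_+,Y_-)$ is a system of local parameter coordinates vanishing at $\zeta_\infty$. Put $\delta_\pm=\Lambda^nY_\pm-z_\pm$. For small $\delta_\pm$ and $\Lambda^nt^2$,
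\begin{equation}\label{ret}
F^{2n+1}(c_\pm+t)=K_\pm\big(z_\pm+\delta_\pm+\Lambda^n[a_\pm t^2+O(t^3)]\big).
\end{equation}

Let $V=\Lambda_0^nY$. On bounded complex sets of $V$ we have $\Lambda^n=\Lambda_0^n[1+O(n\Lambda_0^{-n})]$, so
\[
\delta_\pm=V_\pm-z_\pm(\zeta_\infty)+O(n\Lambda_0^{-n}).
\]
By Cauchy's estimates and the inverse function theorem, for large $n$ the $\delta_\pm$ are coordinates that cover a fixed ball about $\delta=0$. Define $\zeta_n$ by $\delta=0$. Its distance from $\zeta_\infty$ is of order $\Lambda_0^{-n}$, and $F^{2n+1}(c_\pm)=c_\mp$ there. The intermediate points avoid $c_\pm$ by Step 3, so the period is exactly $4n+2$.

Evaluate $h_\pm=K_\pm'(z_\pm)$ and $j_\pm=h_\pm a_\pm$ at $\zeta_\infty$. Let $\eta_\pm=(j_\pm^2j_\mp)^{-1/3}$, so that $j_\pm\eta_\pm^2=\eta_\mp$. Substitute
\[
t=\Lambda_0^{-n}\eta_\pm x,\qquad \delta_\pm=\Lambda_0^{-n}\eta_\mp\theta_\pm/h_\pm
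\]
in (\ref{ret}). The result is
\[
F^{2n+1}(c_\pm+t)-c_\mp=\Lambda_0^{-n}\eta_\mp\big[x^2+\theta_\pm+O(n\Lambda_0^{-n})\big].
\]
Composing the two maps gives (\ref{sw}). Cauchy's estimates give the statement about derivatives. Bounded $\theta_\pm$ correspond to variations of $Y$ of order $\Lambda_0^{-2n}$.

Finally, as $\gamma\to\infty$ we have $\kappa\to0$ and $s\to\nu$. The equations $\Psi_1=\Psi_2=0$ become $w(\nu)=4/27$ and $\nu-4A/27=-1$. Their solution is $\nu=1/3$, $A=9$, where $F'(v_\pm)=-9$.
\end{proof}

\section{Discussion, Final Remarks and Conclusions}\label{s:disc}

The cascades, chaos, crises and shrimps reported numerically in Ref.~\cite{BL} are now established for explicit ranges of couplings with $A>0$. They do not require exotic parameters. GM3 is fitted to nuclear saturation, with an incompressibility inside the empirical range quoted in Ref.~\cite{BL}. Its iteration is nevertheless chaotic on a set of densities of positive measure, at about three times saturation. The empirical incompressibility therefore does not exclude chaos.

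The proposed thermodynamic interpretation, however, does not hold. A branch of solutions can become singular only where its multiplier equals $+1$, whereas the cascade starts at $-1$. For a convex potential there is one solution throughout the bifurcation diagram, so no metastable branch can disappear at the crisis. For GM3 the matter is also mechanically stable there. In beta equilibrium the equation of state has no singularity at any bifurcation of the iteration. It therefore supplies no corresponding kink or jump to calculations of masses, radii or tidal deformabilities.

The results have limits. The dynamical theorems concern cold symmetric matter, and the Lyapunov exponent in Theorem~\ref{t1}(d) is that of the critical value. We have not shown that each periodic window occurs only once, nor have we derived Feigenbaum's ratio. Nonconvex potentials, hyperons or finite temperature can produce true phase transitions, which Theorem~\ref{t2} does not exclude. Those transitions have to be located from the minima of the thermodynamic potential.

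\end{document}
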